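# A Simple Proof of Sublinear Time SimRank Computation on Power-Law Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

SimRank measures the similarity of two nodes in a graph, and a single-source query asks for the similarity of one node to all others. Wei et al. (SIGMOD 2019) proved that, with an index of size $O(m)$, such a query can be answered to additive error $\varepsilon$ with probability $1-\delta$ in average time $O\big(\varepsilon^{-2}\log\frac n\delta\cdot n\sum_w\pi(w)^2\big)$, where $\pi$ is the reverse PageRank. This is sublinear on power-law graphs. Their proof rests on a randomized backward walk and an analysis of its variance.

We give a shorter proof in which all backward computation is deterministic. We index the nodes whose search time is large compared with their storage space, and handle all other nodes in one search. The analysis uses one lemma on rounded matrix-vector products and one application of Hoeffding's inequality. It recovers the error, query time, index size and preprocessing bounds of Wei et al., and improves the general query time to $O\big(\varepsilon^{-2}(\log\frac n\delta+n\sum_w\pi(w)^2)\big)$.

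## 1 Introduction

Let $G=(V,E)$ be a directed graph with $n$ nodes and $m$ edges, let $\mathcal I(u)$ be the set of in-neighbors of $u$, and fix a constant $c\in(0,1)$. The *SimRank* similarity of Jeh and Widom [4] is given by $s(u,u)=1$ and

$$s(u,v)=\frac{c}{|\mathcal I(u)|\,|\mathcal I(v)|}\sum_{u'\in\mathcal I(u)}\sum_{v'\in\mathcal I(v)}s(u',v')\qquad(u\ne v),\tag{1}$$

where the right side is $0$ if either set is empty.

**Definition 1 (Approximate single-source queries).** Let $\varepsilon,\delta\in(0,1)$. A query at $u$ must return a vector $\hat s$, listed by its nonzero entries, such that with probability at least $1-\delta$ we have $|\hat s(v)-s(u,v)|\le\varepsilon$ for all $v\in V$.

**Power-law graphs.** Let $w_1,\dots,w_n$ be the nodes in decreasing order of reverse PageRank $\pi$, which is defined in Section 2. We say that $G$ is *power-law with exponent $\gamma>1$* if

$$\pi(w_j)=O\big(j^{-1/\gamma}/n^{1-1/\gamma}\big)\qquad(1\le j\le n).\tag{2}$$

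Wei et al. [12] model a power-law out-degree distribution by the equality form of (2), and their proof starts from that equality. We need only the upper bound.

**Motivations.** The main result of [12] is that their algorithm PRSim achieves the bounds in the middle column of Table 1. PRSim samples walks from $u$ and then works backward from their endpoints. An endpoint that is a *hub* is looked up in an index. For any other endpoint, PRSim runs a randomized *Variance Bounded Backward Walk*.

The backward walk accounts for most of the proof. It needs adjacency lists sorted by degree and separate arguments for its mean, its cost and its second moment. Its estimates can be very large, so they are combined through Chebyshev's inequality and a median, separately from the estimates for hubs. We show that a different choice of hubs makes all of this unnecessary.

**Table 1.** Query times are expectations for a uniformly random source.

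| | PRSim [12] | This paper |
|---|---|---|
| Query, any graph | $O\big(\varepsilon^{-2}\log\frac n\delta\cdot n\sum_w\pi(w)^2\big)$ | $O\big(\varepsilon^{-2}(\log\frac n\delta+n\sum_w\pi(w)^2)\big)$ |
| Query, $\gamma>2$ | $O(\varepsilon^{-2}\log\frac n\delta)$ | same |
| Query, $\gamma=2$ | $O(\varepsilon^{-2}\log\frac n\delta\,\log n)$ | $O(\varepsilon^{-2}\log\frac n\delta)$ |
| Query, $1<\gamma<2$ | $O\big(\min\{n^{1/\gamma}/\varepsilon^{2-1/\gamma},\ n^{2/\gamma-1}/\varepsilon^2\}\big)$ | same, for a range of $\varepsilon$ containing that of [12] |
| Index size | $O(\min\{n/\varepsilon,m\})$ | same |
| Preprocessing | $O(m/\varepsilon)$ | same |

**Our contributions.** We prove the last column of Table 1 for a simplified version of PRSim. We keep its forward sampler and its division into hubs and non-hubs, and make two changes.

1. We call a node a hub when the time bound for its deterministic backward search exceeds the space bound for the result by a factor of order $1/\varepsilon$. The time bounds add up to $O(m/\varepsilon)$, so the hubs fit in $O(m)$ space.
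2. We run one deterministic search from all sampled non-hubs together. Its cost is bounded by a linear function of their sample weights, and the hub rule makes each coefficient small enough.

The proof is self-contained apart from Hoeffding's inequality.

## 2 Preliminaries

We count arithmetic operations and random draws at unit cost. As in [12], sparse vectors are kept in hash tables and we take $n=O(m)$, which holds if no node is isolated. Hidden constants may depend on $c$ and on the constants in the power-law hypotheses. Inequalities between vectors are entrywise, and $e_w$ is the unit vector of $w$.

**$\sqrt c$-walks and reverse PageRank.** Put $\alpha=1-\sqrt c$. At each step, a *walk* stops with probability $\alpha$. Otherwise it moves to a uniformly random in-neighbor, or vanishes if there is none. Let $Q(x,y)=\sqrt c/|\mathcal I(x)|$ for $y\in\mathcal I(x)$, and $Q(x,y)=0$ otherwise. A walk from $u$ is at $w$ after $\ell$ steps with probability $Q^\ell(u,w)$, and stops there at that step with probability $\alpha Q^\ell(u,w)$. We have

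$$Q^\ell\mathbf 1\le(1-\alpha)^\ell\,\mathbf 1 .\tag{3}$$

The *reverse PageRank* $\pi(w)=\frac\alpha n\sum_{u}\sum_{\ell\ge0}Q^\ell(u,w)$ is the probability that a walk from a uniformly random node stops at $w$. The term $\ell=0$ gives $\pi(w)\ge\alpha/n$.

**SimRank and last meetings.** Two walks *meet* at step $\ell$ if they are at the same node after $\ell$ steps. Let $\eta(w)$ be the probability that two independent walks from $w$ meet at no step $\ell\ge1$. We use the following identity of Tian and Xiao, and reprove it in Appendix B.

**Lemma 1 ([8]).** $s(u,v)=\sum_{\ell\ge0}\sum_wQ^\ell(u,w)\,\eta(w)\,Q^\ell(v,w)$.

**Parameters.** Throughout, the threshold, the depth and the number of samples are

$$\theta=\frac{\alpha^2\varepsilon}5,\qquad L=\Big\lceil\log_{1/\sqrt c}\frac1\theta\Big\rceil,\qquad N=\Big\lceil\frac{\ln(2n/\delta)}{2\theta^2}\Big\rceil .$$

Thus $(1-\alpha)^L\le\theta$, $L=O(1/\varepsilon)$ and $L=O(N)$.

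## 3 The Algorithm

By Lemma 1, the answer to a query is $\sum_\ell Q^\ell b_\ell$ with $b_\ell(w)=Q^\ell(u,w)\eta(w)$. We estimate the vectors $b_\ell$ by sampling and evaluate the sum deterministically.

### 3.1 Backward Search

We evaluate the sum by Horner's rule with rounding. Let $[x]_\theta$ be the vector $x$ with every entry at most $\theta$ replaced by $0$.

> **Algorithm 1: Search.** The input is nonnegative vectors $b_0,\dots,b_L$.
>
> 1. Set $y_{L+1}=0$.
> 2. For $\ell=L,\dots,0$, set $y_\ell=[\,b_\ell+Qy_{\ell+1}]_\theta$.

To form $Qy$, each node $x$ with $y(x)\neq0$ *pushes* $\sqrt c\,y(x)/|\mathcal I(x')|$ to each of its $d_{out}(x)$ out-neighbors $x'$. The running time is therefore linear in $L$ plus the number of nonzero inputs plus the number of pushes.

Two numbers attached to each node $w$ control space and time:

$$S(w)=\sum_{i=0}^L\sum_xQ^i(x,w),\qquad T(w)=\sum_{i=0}^L\sum_xd_{out}(x)\,Q^i(x,w).$$

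The definition of $\pi$ and inequality (3) give

$$S(w)\le\frac{n\pi(w)}\alpha,\qquad\sum_wS(w)\le\frac n\alpha,\qquad\sum_wT(w)\le\frac m\alpha .\tag{4}$$

**Lemma 2.** Let $z_\ell=\sum_{k=\ell}^LQ^{k-\ell}b_k$ and $b=\sum_\ell b_\ell$. In Algorithm 1:

(a) $0\le z_\ell-y_\ell\le(\theta/\alpha)\mathbf 1$ for every $\ell$.

(b) The vectors $y_\ell$ have at most $\sum_wb(w)S(w)/\theta$ nonzero entries in total.

(c) The number of pushes is at most $\min\{mL,\ \sum_wb(w)T(w)/\theta\}$.

### 3.2 Choosing and Indexing Hub Nodes

The preprocessing has a parameter $j_0$. It can be taken to be $0$ everywhere except in one case of Theorem 3.

> **Algorithm 2: Preprocessing.**
>
> 1. Compute $S(w)$ and $T(w)$ for all $w$.
> 2. Let the hub set $H$ consist of all $w$ with $T(w)>S(w)/\theta$, together with the $j_0$ nodes of largest $S(w)$.
> 3. For each $w\in H$, run Algorithm 1 with $b_L=e_w$ and all other $b_\ell=0$. Store the nonzero entries of $\psi_{\ell,w}=y_{L-\ell}$ for $0\le\ell\le L$.

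By Lemma 2, a hub $w$ has at most $S(w)/\theta$ stored entries, and

$$0\le Q^\ell e_w-\psi_{\ell,w}\le(\theta/\alpha)\mathbf 1 .\tag{5}$$

Let $S_1\ge\dots\ge S_n$ be the values $S(w)$ in sorted order.

**Lemma 3.** Algorithm 2 takes $O(m/\varepsilon)$ time. The index has size $O\big(\min\{n/\varepsilon,\ m+\varepsilon^{-1}\sum_{j\le j_0}S_j\}\big)$.

### 3.3 Putting Things Together

Step 1 below is the sampler of [12].

> **Algorithm 3: Query at $u$.**
>
> 1. Start with $b_0=\dots=b_L=0$ and repeat $N$ times: draw a walk from $u$. If it stops at a node $w$ after $\ell\le L$ steps, draw two fresh walks from $w$. If these meet at no step $\ge1$, add $1/(\alpha N)$ to $b_\ell(w)$.
> 2. Run Algorithm 1 on the restrictions of $b_0,\dots,b_L$ to $V\setminus H$, obtaining $y_0$.
> 3. Return $\hat s=y_0+\sum b_\ell(w)\,\psi_{\ell,w}$, where the sum is over the pairs $(\ell,w)$ with $w\in H$ and $b_\ell(w)>\theta$.

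With $b=\sum_\ell b_\ell$, the weights from Step 1 satisfy

$$\mathrm E[b_\ell(w)]=Q^\ell(u,w)\,\eta(w),\qquad\sum_wb(w)\le1/\alpha .\tag{6}$$

**Error analysis.** The exact sum $\sum_\ell Q^\ell b_\ell$ is an average of $N$ independent bounded vectors, and Steps 2 and 3 always compute it to within $O(\theta)$.

**Theorem 1.** For every graph, every source $u$ and every $j_0$, with probability at least $1-\delta$ we have $|\hat s(v)-s(u,v)|\le\varepsilon$ for all $v$.

**Query time analysis for worst-case graphs.** Let $C$ be the query time for a uniformly random source. The hub rule makes each node $w$ cost at most $b(w)S(w)/\theta^2$, whether or not it is a hub.

**Theorem 2.** For every graph and every $j_0$,

$$\mathrm E[C]=O\Big(\frac1{\varepsilon^2}\Big(\log\frac n\delta+n\sum_w\pi(w)^2\Big)\Big).$$

With $j_0=0$, the index has size $O(\min\{n/\varepsilon,m\})$ and is built in $O(m/\varepsilon)$ time.

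Since $n\sum_w\pi(w)^2\ge\alpha^2$, this implies the product bound of [12].

**Query time analysis for power-law graphs.** Substituting (2) gives the remaining bounds.

**Theorem 3.** Let $G$ satisfy (2) for a fixed $\gamma>1$. If $\gamma<2$, assume also that $\delta\ge n^{-K}$ and $\varepsilon\ge n^{\rho-1}$ for some constants $K,\rho>0$. For a suitable $j_0$, the index has size $O(\min\{n/\varepsilon,m\})$, it is built in $O(m/\varepsilon)$ time, and

$$\mathrm E[C]=\begin{cases}O\big(\varepsilon^{-2}\log\frac n\delta\big),&\gamma\ge2,\\[4pt] O\Big(\min\Big\{\dfrac{n^{1/\gamma}}{\varepsilon^{2-1/\gamma}},\ \dfrac{n^{2/\gamma-1}}{\varepsilon^2}\Big\}\Big),&1<\gamma<2.\end{cases}$$

This covers the whole parameter range of [12]. There $\delta$ is also assumed to be at least inverse polynomial, and $\varepsilon\ge(\log n)^{\frac{\gamma-1}{2-\gamma}}\big/\big(n^{1-1/\gamma}\,\bar d^{\,2-\gamma}\big)$ with $\bar d=m/n$. For $1<\gamma<2$, the bound $\bar d\le n$ then gives $n\varepsilon\ge n^{(\gamma-1)^2/\gamma}$.

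**Remark.** The power-law hypothesis has to be read as (2), as it is in the proof in [12]. A condition on degrees alone would not suffice for any algorithm.

To see this, fix an integer $k\ge c^{-3}$ and take a complete $k$-ary tree of height $h$, with edges directed toward the leaves. Add a disjoint graph with equally many nodes whose out-degrees follow a power law with $\gamma=3$. The union follows the same law up to constants. Any two leaves have similarity at least $c^h=\Omega(n^{-1/3})$, and a constant fraction of the nodes are leaves. For $\varepsilon=c^h/2$ the average output size is thus $\Omega(n)$, whereas $\varepsilon^{-2}\log n=O(n^{2/3}\log n)$.

## 4 Related Work

**SLING and PRSim.** SLING [8] introduced Lemma 1 and indexed rounded hitting probabilities for all nodes, in $O(n/\varepsilon)$ space. From PRSim [12] we take the joint sampling of $Q^\ell(u,w)\eta(w)$, the partial index, the rule of reading it only for weights above a threshold, and the power sums used in Theorem 3. PRSim chooses its hubs by reverse PageRank alone.

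**Linearization, ExactSim and SimPush.** Maehara, Kusumoto and Kawarabayashi [6] evaluate the SimRank series by Horner's rule. ExactSim [10] combines this with sampling and takes $O(\varepsilon^{-2}\log n+m\log\frac1\varepsilon)$ time. The Reverse-Push procedure of SimPush [7] propagates residues from many nodes level by level, and is essentially our Algorithm 1. Its stated cost is $O(m\log\frac1\varepsilon)$. These time bounds are at least linear in $m$, so they do not give the result of [12].

**Backward search.** Thresholded backward search is due to Andersen et al. [1]. Lofgren and Goel [5] showed that its total cost over all targets is $O(m/\varepsilon)$. Lemma 2 is the standard analysis, applied to many weighted targets at once. Wang et al. [9] give the single-target cost in a degree-weighted form like $T(w)$. They also develop a randomized backward search and apply it to SimRank. That route keeps a randomized backward estimator and uses medians to amplify its success probability.

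**Other related work.** Weighing saved query time against space when choosing hubs is familiar from indexes for personalized PageRank, such as HubRank [2] and HubPPR [11]. What we believe to be new is the specific rule $T(w)>S(w)/\theta$, and the observation that this rule and one merged search yield the bounds of [12].

## 5 Conclusions

The guarantees of PRSim can be obtained without randomizing the backward search. A node with an expensive search is cheap to store relative to that expense, and the other nodes can be searched together at query time. The resulting proof has no variance analysis and turns the multiplicative logarithm in the general bound into an additive one. Our results concern static graphs and asymptotic cost, and we have not compared the two algorithms experimentally.

## A Inequalities

**Hoeffding's inequality [3].** If $X$ is the average of $N$ independent random variables with values in $[0,M]$, then $\Pr[\,|X-\mathrm E X|>tM\,]\le2e^{-2Nt^2}$ for all $t>0$.

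**Power sums.** Fix $p>0$ and let $J>0$. Comparison with an integral gives $\sum_{1\le j\le J}j^{-p}=O(J^{1-p})$ if $p<1$, and $\sum_{j>J}j^{-p}=O(J^{1-p})$ if $p>1$.

## B Proofs

### B.1 Proof of Lemma 1

Let $p(u,v)$ be the probability that independent walks from $u$ and $v$ meet at some step $\ell\ge0$. Then $p(u,u)=1$, and conditioning on the first step shows that $p$ satisfies (1). Subtracting the two copies of (1) gives $\max|p-s|\le c\max|p-s|$, so $p=s$.

Walks are finite almost surely, so two walks that meet have a last meeting. By the Markov property, it occurs at node $w$ and step $\ell$ with probability $Q^\ell(u,w)Q^\ell(v,w)\eta(w)$. Sum over $\ell$ and $w$. ∎

### B.2 Proof of Lemma 2

Put $z_{L+1}=0$, so that $z_\ell=b_\ell+Qz_{\ell+1}$. Then

$$z_\ell-y_\ell=Q(z_{\ell+1}-y_{\ell+1})+r_\ell,$$

where the part $r_\ell$ removed by rounding satisfies $0\le r_\ell\le\theta\mathbf 1$. Part (a) follows by downward induction from (3), since $(1-\alpha)\theta/\alpha+\theta=\theta/\alpha$.

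If $y_\ell(x)\ne0$, then $z_\ell(x)\ge y_\ell(x)>\theta$. So for any vector $f\ge0$,

$$\sum_\ell\ \sum_{x:\,y_\ell(x)\ne0}f(x)\ \le\ \frac1\theta\sum_\ell f^\top z_\ell\ \le\ \frac1\theta\sum_{i=0}^Lf^\top Q^i\,b .$$

Taking $f=\mathbf 1$ gives (b), and taking $f=d_{out}$ gives the second bound in (c). The first bound in (c) holds because each of $y_1,\dots,y_L$ is pushed along each edge at most once. ∎

### B.3 Proof of Lemma 3

Computing $S$ and $T$ takes $2L$ vector-matrix products, each in $O(m)$ time, and selecting the hubs takes $O(n)$ time. By Lemma 2(c) and (4), the searches take $\sum_{w\in H}O(L+T(w)/\theta)=O(m/\varepsilon)$ time.

The index has at most $\sum_{w\in H}S(w)/\theta$ entries, which is $O(n/\varepsilon)$ by (4). A hub outside the top $j_0$ has $S(w)/\theta<T(w)$, so these hubs contribute at most $\sum_wT(w)\le m/\alpha$ entries. The top $j_0$ contribute at most $\sum_{j\le j_0}S_j/\theta$. ∎

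### B.4 Proof of Theorem 1

Let $z=\sum_{\ell\le L}Q^\ell b_\ell$, where the $b_\ell$ come from Step 1.

*Truncation.* By Lemma 1, (6) and (3),

$$0\le s(u,v)-\mathrm E[z(v)]\le\sum_{\ell>L}(1-\alpha)^\ell\le\theta/\alpha .$$

*Sampling.* The value $z(v)$ is the average of $N$ independent variables, each equal to $0$ or to some $Q^\ell(v,w)/\alpha\le1/\alpha$. By Hoeffding's inequality and a union bound, $|z(v)-\mathrm E[z(v)]|\le\theta/\alpha$ holds for all $v$, except with probability $2ne^{-2N\theta^2}\le\delta$.

*Rounding.* The difference $z(v)-\hat s(v)$ is the sum of three nonnegative terms.

- The non-hubs contribute at most $\theta/\alpha$, by Lemma 2(a).
- The hub pairs omitted in Step 3 contribute at most $\theta\sum_{\ell,w}Q^\ell(v,w)\le\theta/\alpha$, by (3).
- The hub pairs used in Step 3 contribute at most $(\theta/\alpha)\sum_wb(w)\le\theta/\alpha^2$, by (5) and (6).

The total error is at most $4\theta/\alpha+\theta/\alpha^2\le5\theta/\alpha^2=\varepsilon$. ∎

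### B.5 Proof of Theorem 2

A walk has constant expected length, and Step 1 creates at most $N$ nonzero weights. Hence $\mathrm E[C]=O(N+\mathrm E[C_B]+\mathrm E[C_I])$, where $C_B$ counts the pushes in Step 2 and $C_I$ counts the index entries read in Step 3.

A non-hub has $T(w)\le S(w)/\theta$, so Lemma 2(c) gives

$$C_B\le\sum_{w\notin H}\frac{b(w)S(w)}{\theta^2}.\tag{7}$$

The entries of a hub $w$ are read at most once each, and only if $b(w)>\theta$. Therefore

$$C_I\le\sum_{w\in H:\ b(w)>\theta}\frac{S(w)}\theta\le\sum_{w\in H}\frac{b(w)S(w)}{\theta^2}.\tag{8}$$

For a uniformly random source, (6) and $\eta\le1$ give $\mathrm E[b(w)]\le S(w)/n$. With (4), we obtain

$$\mathrm E[C_B+C_I]\le\frac1{n\theta^2}\sum_wS(w)^2\le\frac{n}{\alpha^2\theta^2}\sum_w\pi(w)^2 .$$

The claims about the index are Lemma 3 with $j_0=0$. ∎

### B.6 Proof of Theorem 3

Put $\beta=1/\gamma$. By (2), $n\sum_w\pi(w)^2=O\big(n^{2\beta-1}\sum_{j\le n}j^{-2\beta}\big)$. This is $O(1)$ for $\gamma>2$, $O(\log n)$ for $\gamma=2$, and $O(n^{2\beta-1})$ for $\gamma<2$. So Theorem 2 with $j_0=0$ settles the case $\gamma\ge2$. For $\gamma<2$ we have $\log\frac n\delta=O(\log n)$, and Theorem 2 gives the bound $O(n^{2\beta-1}/\varepsilon^2)$ for every $j_0$.

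It remains to choose $j_0$, for $\gamma<2$, so that the index has size $O(m)$ and $\mathrm E[C]=O(B)$, where

$$B=n^\beta/\varepsilon^{2-\beta}=(n\varepsilon)^\beta/\varepsilon^2 .$$

Since $n\varepsilon\ge n^\rho$, we have $N=O(B)$ and $L=O(\log n)$. By (2) and (4), $S_j=O((n/j)^\beta)$.

By (6), at most $1/(\alpha\theta)$ nodes have $b(w)>\theta$. The first inequality in (8) therefore gives, for every $j_0$,

$$C_I\le\frac1\theta\sum_{j\le1/(\alpha\theta)}S_j=O\big(\varepsilon^{-1}n^\beta\varepsilon^{\beta-1}\big)=O(B).$$

If $mL\le B$, take $j_0=0$. Then $C_B\le mL\le B$ by Lemma 2(c), and we are done.

Otherwise take $j_0=\lfloor J\rfloor$, where $J=\varepsilon^{-1}L^{-1/(1-\beta)}\le n$. The additional space in Lemma 3 is

$$O(\varepsilon^{-1}n^\beta J^{1-\beta})=O(B/L)=O(m).$$

The $j_0$ nodes of largest $S(w)$ are hubs, so (7) and $\mathrm E[b(w)]\le S(w)/n$ give

$$\mathrm E[C_B]\le\frac1{n\theta^2}\sum_{j>J}S_j^2=O\Big(\frac{(n/J)^{2\beta-1}}{\varepsilon^2}\Big)=O\Big(B\cdot\frac{L^{(2\beta-1)/(1-\beta)}}{(n\varepsilon)^{1-\beta}}\Big).$$

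The last fraction is $O(1)$, because $L=O(\log n)$ and $n\varepsilon\ge n^\rho$. Hence $\mathrm E[C]=O(B)$. In every case, Lemma 3 gives the stated index size and preprocessing time. ∎
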